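\documentclass[reprint,amsmath,amssymb,aps,prd,nofootinbib]{revtex4-2}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{M_{\mathrm{Pl}}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Fifth forces and the necessity of scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scale-invariant scalar-tensor theories are known to have no long-range
fifth force in any frame. I prove the converse. Take an analytic
two-derivative theory with one massless scalar and any number of massive
scalars, each coupled to matter, and require the scalar charge of every
static body to vanish over an interval of vacua. At tree level exactly two
classes of theory qualify: those that are scale invariant, and those in
which the massless field enters only through its own kinetic term. A member
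of the second class that is not also in the first acquires a non-local
one-loop charge, which no path-integral measure or local counterterm can
cancel. The charges can therefore vanish through one loop if and only if the
theory is scale invariant, and they can then be made to vanish to all orders.
\end{abstract}

\maketitle

\section{Introduction}

Scalar partners for the graviton have been a standard way of extending
General Relativity since the work of Brans and Dicke \cite{BD}. With several
scalars $\phi^i$ and at most two derivatives, the action
is\footnote{The signature is $(-,+,+,+)$ and $\Mp^{-2}=8\pi G_N$.}
\begin{equation}
S=\int\dd^4x\sqrt{-g}\Big[FR-\tfrac12N_{ij}\partial_\mu\phi^i\partial^\mu\phi^j-W+L_{\rm m}\Big],
\label{action}
\end{equation}
where $F$, $N_{ij}$ and $W$ depend on the scalars, and $L_{\rm m}$ describes
fermion species $A$ with masses $y_A(\phi)$. A field-dependent Weyl rescaling
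changes all of these functions and gives another ``frame'' for the same
theory.

If one of the scalars is massless, distant bodies feel a potential
\begin{equation}
V_{\rm fifth}(r)=-\frac{Q_1Q_2}{4\pi r},
\label{fifth}
\end{equation}
where $Q_1$ and $Q_2$ are their scalar charges \cite{DEF}. Solar system
measurements leave very little room for such a force \cite{Cassini}.

Scale invariance removes it. The massless field is then a Goldstone boson,
the dilaton, and couples only through derivatives \cite{Wetterich,SZ1}. This
survives quantisation if the regulator respects the symmetry
\cite{Englert,SZ2}. Ferreira, Hill and Ross \cite{FHR} found a frame in which
the dilaton decouples altogether. Burrage et al.\ \cite{Burrage} and Copeland
et al.\ \cite{Copeland} showed in explicit models how the force returns when
a mass scale is put in by hand. Bamber \cite{Bamber} used the geometry of
field space to extend the absence of the force to every frame, and examined
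the effect of the path-integral measure on some of the one-loop vertices.

These results show that scale invariance is sufficient, and that particular
ways of breaking it are fatal. They do not say whether it is necessary, and
there are reasons for doubt. Couplings can vanish in a special vacuum
\cite{DP} or cancel between sectors \cite{Minazzoli,Homma}, and a curved field
space can greatly reduce the charge of a macroscopic body
\cite{BQ,BBQ,BvDS}. Could some theory with no symmetry remove the force
exactly?

A related question has been studied for scattering amplitudes. The soft limit
of a massless scalar is a derivative along the space of vacua \cite{CHP}, and
imposing vanishing soft limits on amplitudes can reconstruct a symmetry
\cite{Low,CM}. A fifth force probes much less than this. It involves only
static matter sources, and amplitudes with several massless legs are not
directly constrained.

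In this paper I classify the theories \eqref{action} with one massless scalar
in which every body is neutral, under the three assumptions listed in
section~\ref{sec:frames}. At tree level the answer includes an infinite family
with no symmetry. At one loop this family is eliminated, whatever the measure,
and only the scale-invariant theories remain. The known sufficient condition
thus becomes a necessary and sufficient one. To my knowledge neither the
classification nor the converse has been obtained before.

Section~\ref{sec:bg} fixes the setting, and section~\ref{sec:coords}
constructs canonical coordinates on field space. In section~\ref{sec:charge} I
compute the leading charge of an arbitrary body, and in section~\ref{sec:tree}
I find all theories for which it vanishes. Section~\ref{sec:loop} treats
loops. I end by discussing the assumptions and what remains open.

\section{Background}
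\label{sec:bg}

\subsection{Frames and field-space invariants}
\label{sec:frames}

The metric $g^E_{\mu\nu}=2Fg_{\mu\nu}/\Mp^2$ is the same in every frame with
$F>0$. So are the field-space metric, potential and masses
\cite{DEF,Flanagan,KJV}
\begin{align}
G_{ij}&=\Mp^2\Big(\frac{N_{ij}}{2F}+\frac{3\,\partial_iF\,\partial_jF}{2F^2}\Big),\notag\\
U&=\frac{\Mp^4W}{4F^2},\qquad m_A=\frac{\Mp\,y_A}{\sqrt{2F}},
\label{inv}
\end{align}
which are the coefficients of the action when it is written in terms of
$g^E$. I use only these objects, so the results hold across the whole
continuum of frames described in \cite{Bamber}. From section~\ref{sec:bodies}
onwards, $g$ stands for $g^E$.

I make three assumptions.
\begin{enumerate}
\item[(A1)] $G_{ij}$, $U$ and $m_A$ are real analytic, and $G_{ij}$ is
positive definite.
\item[(A2)] The flat vacua, $U=\partial_iU=0$, form a curve $C$. Along it
$m_A>0$, and the Hessian of $U$ is a positive-definite operator $\Ms$ on the
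$n$-dimensional normal space.
\item[(A3)] Let $v_A$ be the normal component of the gradient of $m_A$. In
some vacuum, no eigenvector of $\Ms$ is orthogonal to all the $v_A$.
\end{enumerate}
Assumption (A2) says that there is one massless scalar and $n$ massive ones.
Assumption (A3) says that no massive mode is invisible to matter. If the
scalar masses are distinct, a single fermion with generic Yukawa couplings
satisfies it. I work near a short open arc of $C$ around the vacuum in (A3).

I call the theory \emph{scale invariant} if, near this arc, there is a frame
in which $F$, $N_{ij}$, $W$ and $y_A$ are homogeneous in $\phi^i$ of degrees
$2$, $0$, $4$ and $1$. In that frame the action is unchanged under
$\phi\to\lambda\phi$, $g\to\lambda^{-2}g$, $\psi\to\lambda^{3/2}\psi$.

\subsection{Bodies and their scalar charge}
\label{sec:bodies}

A body is a set of particles held at rest, with smooth, non-negative,
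compactly supported number densities $\rho_A(\bx)$. It couples through
\begin{equation}
S_{\rm body}=-\sum_A\int\dd^4x\,\rho_A(\bx)\,m_A(\phi)\sqrt{-g_{00}} .
\end{equation}
As usual in calculations of static potentials, I expand in powers of the
fixed sources $\rho_A$. I use the harmonic gauge-fixing term for $g$, which
contains no scalar fields.

Let $\sigma$ be arc length along $C$. Let $E$ be the energy of the body, that
is, minus the on-shell effective action per unit time, in the vacuum
$\sigma_\infty$. The charge in \eqref{fifth} is \cite{Eardley,DEF}
\begin{equation}
Q=\frac{\partial E}{\partial\sigma_\infty}.
\label{Qdef}
\end{equation}
The potential \eqref{fifth} vanishes between two copies of a body only if
$Q=0$. I therefore say that there is \emph{no fifth force} if $Q=0$ at every
order in $\rho$, for every body and every vacuum in the arc. Scattering of
two elementary particles tests only the first order in $\rho$.

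\section{Selecting coordinates on field space}
\label{sec:coords}

The vectors $\Ms^lv_A$, $l\ge0$, span the normal space. Otherwise their
orthogonal complement, which $\Ms$ preserves, would contain an eigenvector
forbidden by (A3).\footnote{This is Kalman's controllability condition
\cite{Kalman}. Step~1 of section~\ref{sec:tree} is a version of his
uniqueness theorem for minimal realisations.} Choose $n$ of them that form a
basis along the arc, shortening it if necessary. The Gram--Schmidt procedure
turns them into an orthonormal basis $n_a(\sigma)$.

Give the coordinates $(\sigma,\theta^a)$ to the point reached in unit time by
the geodesic that leaves $C$ at $\sigma$ with velocity $\theta^an_a$. In these
Fermi coordinates
\begin{equation}
G=h_{ab}\,\dd\theta^a\dd\theta^b+2B_a\,\dd\theta^a\dd\sigma+Z\,\dd\sigma^2,
\end{equation}
and the generalised Gauss lemma \cite{Gray} states that
\begin{equation}
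h_{ab}\theta^b=\theta^a,\qquad B_a\theta^a=0 .
\label{gauss}
\end{equation}
A dot will denote $\partial_\sigma$ at fixed $\theta$, and $X^{(d)}$ the part
of $X$ of degree $d$ in $\theta$. By construction
$h^{(0)}_{ab}=\delta_{ab}$, $B^{(0)}_a=0$, $Z^{(0)}=1$ and
$U^{(0)}=U^{(1)}=0$. Also $U^{(2)}=\frac12\theta\cdot\Ms\theta$ and
$m_A^{(1)}=v_A\cdot\theta$.

Two classes of theory will appear, ``symmetric'' and ``decoupled'':
\begin{align}
\text{S}:\quad&\dot U=\dot m_A=\dot h_{ab}=0,\quad \dot B_a=\dot Z=0,\\
\text{D}:\quad&\dot U=\dot m_A=\dot h_{ab}=0,\quad B_a=0.
\end{align}
In class D the function $Z(\theta,\sigma)$ is unrestricted away from $C$.

Class S consists precisely of the scale-invariant theories. In a homogeneous
frame, the flow of $\xi=\phi^i\partial_i$ preserves all of \eqref{inv}. It has
no fixed point on $C$, since $\xi F=2F>0$. The flow therefore translates $C$
along itself, carries the basis $n_a$ with it, and maps geodesics to
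geodesics. Hence $\xi$ is a constant multiple of $\partial_\sigma$, and the
theory is in class S.

Conversely, take a theory in class S and any constant $f>0$. Put
$\chi=\Mp e^{\sigma/f}$, and use the fields $(\chi,\chi\theta^a/\Mp)$ with the
spacetime metric $(\Mp/\chi)^2g^E$. In this frame
\begin{align}
F&=\tfrac12\chi^2, & N&=(\chi/\Mp)^2G-6\,\dd\chi^2,\notag\\
W&=(\chi/\Mp)^4U, & y_A&=(\chi/\Mp)\,m_A .
\end{align}
A shift of $\sigma$ rescales all the fields equally, so these functions have
the required degrees.

\section{Computing the charge of a general body}
\label{sec:charge}

At tree level the equation of motion for $\sigma$ is
\begin{equation}
\nabla_\mu\big(Z\nabla^\mu\sigma+B_a\nabla^\mu\theta^a\big)=\mathcal D,
\label{eom}
\end{equation}
where
\begin{align}
\mathcal D={}&\sum_A\hat\rho_A\dot m_A+\dot U
+\tfrac12\dot h_{ab}\nabla\theta^a\cdot\nabla\theta^b\notag\\
&+\dot B_a\nabla\theta^a\cdot\nabla\sigma+\tfrac12\dot Z(\nabla\sigma)^2
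\label{defect}
\end{align}
and $\hat\rho_A=\rho_A\sqrt{-g_{00}}/\sqrt{-g}$. A change of $\sigma_\infty$
is a constant shift of $\sigma$ plus a decaying variation, and the action is
stationary under the latter. Thus
\begin{equation}
Q=\int\dd^3x\sqrt{-g}\,\mathcal D ,
\label{Qint}
\end{equation}
which by \eqref{eom} is also the flux of $\nabla\sigma$ at infinity. This is
the static counterpart of the identity behind the soft theorem of \cite{CHP}.

In class S we have $\mathcal D=0$. In class D the solution of \eqref{eom} is
$\sigma=\sigma_\infty$, and again $\mathcal D=0$. Neither class has a
tree-level fifth force. The task is to show that there are no others.

\subsection{The leading order}

Let $p\ge1$ be the lowest degree for which $B^{(p)}_a$ is not identically zero
on the arc, with $p=\infty$ if $B_a=0$. Give \emph{weight} $D$ to the
coefficients
\begin{equation}
m_A^{(D-1)},\ \ U^{(D)},\ \ h^{(D-2)},\ \ B^{(D-p-2)},\ \ Z^{(D-2p-2)} .
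\label{weights}
\end{equation}
The last two entries are absent if $p=\infty$. Only $B^{(q)}$ with $q\ge p$
and $Z^{(r)}$ with $r\ge1$ can depend on $\sigma$.

Suppose that all coefficients of weight below $D$ are constant along the arc.
Let $s=\sigma-\sigma_\infty$ begin at order $\rho^\nu$. The first line of
\eqref{defect} is $O(\rho^D)$, and the two terms on the second line are
$O(\rho^{p+1+\nu})$ and $O(\rho^{2\nu+1})$. Equation \eqref{eom} then gives
$\nu\ge\min(D,p+1)$.

If $D\le p+1$, the second line of \eqref{defect} lies beyond order $\rho^D$.
If $D>p+1$, the part of $s$ of order $\rho^{p+1}$ obeys
\begin{equation}
\nabla^2s=-\nabla\cdot\big(B^{(p)}_a\nabla\theta^a\big).
\label{seq}
\end{equation}
In either case $Q=O(\rho^D)$, and its order-$D$ part $Q_D$ contains only the
coefficients \eqref{weights}. It is evaluated in flat space, on the solutions
of \eqref{seq} and of
\begin{equation}
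(-\nabla^2+\Ms)\,\theta=-\sum_Av_A\rho_A .
\end{equation}
Gravitational binding affects only higher orders. The same is true of any
$O(\rho^2)$ stresses that hold the body together, provided that they do not
couple to the scalars.

\subsection{The kernel}

A unit source of species $A$ and momentum $\bk$ produces the response
\begin{equation}
e_A(w)=-(w+\Ms)^{-1}v_A,\qquad w=\bk^2 .
\end{equation}
As $A$ varies and $w$ runs over any open set, these vectors span the normal
space. Indeed, if $u\cdot e_A(w)$ vanishes there, partial fractions show that
every spectral component of $u$ is orthogonal to every $v_A$, so $u=0$ by
(A3). Applying this to each argument in turn gives the \emph{spanning
property}: a multilinear form that vanishes on
$e_{A_1}(w_1),\dots,e_{A_d}(w_d)$, for all species and independent $w_i$, is
zero.

The functional $Q_D$ has a symmetric kernel $\mathcal K_D$ with $D$ legs. Leg
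$i$ has species $A_i$ and momentum $\bk_i$, with $\sum_i\bk_i=0$. Write
$w_i=\bk_i^2$ and $e_i=e_{A_i}(w_i)$. For a set $I$ of legs let
$\bP_I=\sum_{i\in I}\bk_i$, and let $X[I]$ be the coefficient of
$\prod_{i\in I}t_i$ in $X(\sum_{i\in I}t_ie_i)$. Let $I^c$ be the complement
of $I$, and define
\begin{align}
H_{il}&=e_i^ae_l^b\,\dot h_{ab}\big[\{i,l\}^c\big],\notag\\
j_I&=\sum_{i\in I}(\bP_I\cdot\bk_i)\,b_i,\qquad b_i=e^a_iB_a\big[I\setminus\{i\}\big].
\end{align}
The quantity $\dot\jmath_I$ is defined like $j_I$, with $\dot B$ in place of
$B$. The Gauss lemma \eqref{gauss} becomes
\begin{equation}
\sum_{l\ne i}H_{il}=0,\qquad \sum_{i\in I}b_i=0 .
\label{gauss2}
\end{equation}

For $|I|=p+1$, equation \eqref{seq} gives $s_I=-j_I/\bP_I^2$. Substituting
into \eqref{defect},
\begin{align}
\mathcal K_D={}&\sum_i\dot m_{A_i}\big[\{i\}^c\big]+\dot U[1,\dots,D]
-\sum_{i<l}H_{il}\,\bk_i\cdot\bk_l\notag\\
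&-\sum_I\frac{\dot\jmath_{I^c}\,j_I}{\bP_I^2}\notag\\
&-\sum_{\{I,J\}}\dot Z\big[(I\cup J)^c\big]\,
\frac{(\bP_I\cdot\bP_J)\,j_Ij_J}{\bP_I^2\,\bP_J^2}.
\label{kernel}
\end{align}
Here $I$ and $J$ have $p+1$ elements each and are disjoint. The second line is
present only if $D\ge2p+2$, and the third only if $D\ge2p+3$.

Suppose that $Q_D$ vanishes for all non-negative densities. By polarisation so
does the associated multilinear form. Every real test function is a difference
of non-negative ones, so this form vanishes on all test functions. The kernel
is polynomially bounded for real momenta, and it must therefore vanish almost
everywhere. Since it is rational, it vanishes identically, for complex momenta
as well.

\section{Theories with no fifth force at tree level}
\label{sec:tree}

I now show that if $\mathcal K_D=0$ along the arc, then every coefficient of
weight $D$ is constant.

\subsection{The classification}

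\emph{Step 1: the first two orders.} For $D=1$ the kernel is
$\dot m_A^{(0)}$, so the vacuum masses are constant. For $D=2$ it is
\begin{equation}
\mathcal K_2=-\partial_\sigma\big[v_A\cdot(w+\Ms)^{-1}v_B\big].
\end{equation}
Expanding at large $w$ shows that all inner products of the vectors
$\Ms^lv_A$ are constant. These vectors therefore have constant components in
the Gram--Schmidt basis $n_a$. Since they span the normal space, both $v_A$
and $\Ms$ are constant.

For $D\ge3$ I use the bending of a polygon about a diagonal \cite{KM}. Let
$\beta_{12}$ be the derivation
\begin{equation}
\beta_{12}\bk_1=\bk_2\times\bk_1=-\beta_{12}\bk_2 ,
\end{equation}
with the other momenta fixed, and similarly for any pair of legs. It preserves
$\bk_1+\bk_2$ and every $w_i$. It therefore annihilates $e_i$, $b_i$ and
$H_{il}$.

\emph{Step 2: the massless poles are present.} Let $|I|=q+1$ with $q\ge1$. I
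claim that if $j_I$ vanishes on the complex cone $\bP_I^2=0$ for all species,
then $B^{(q)}=0$. The argument also applies to $\dot\jmath_I$ and
$\dot B^{(q)}$.

The cone is parametrised by the null vector $\bP_I$ and $q$ free momenta. It
is irreducible, because the null cone in $\mathbb C^3$ is. The $q+1$ variables
$w_i$ are independent on it: the first $q$ are free, and varying $\bP_I$ then
changes the last.

For $q=1$, equation \eqref{gauss2} gives $j_I=b_1(w_1-w_2)$, so $b_1=0$. For
$q\ge2$, bending is tangent to the cone and
\begin{equation}
\beta_{12}\,j_I=(b_1-b_2)\,\bP_I\cdot(\bk_2\times\bk_1).
\end{equation}
The triple product is not identically zero, so $b_1=b_2$. In the same way all
the $b_i$ are equal, and by \eqref{gauss2} they vanish. In both cases the
spanning property gives $B^{(q)}=0$.

If $p=\infty$, the next two steps are not needed. Otherwise I work at a vacuum
where $B^{(p)}\ne0$. Such vacua are dense by analyticity, so the conclusions
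extend to the whole arc. By the claim, we can choose species for $p+1$ legs
such that $j_I$ is not identically zero on the cone.

\emph{Step 3: double poles.} Suppose $r=D-2p-2\ge1$. Fix disjoint sets $I$ and
$J$ with the species just chosen, and let $L$ hold the remaining $r$ legs. The
variety $\bP_I^2=\bP_J^2=0$ is a product of two null cones and an affine
space, so it is irreducible.

No other massless denominator vanishes identically on it. A set of legs that
splits one of the blocks $I$, $J$, $L$ has a total momentum that can be
shifted freely. The only other candidate with $p+1$ elements is $L$, for which
$\bP_L^2=2\bP_I\cdot\bP_J$. The massive denominators do not vanish identically
either, since no $w_i$ is constant.

Multiplying \eqref{kernel} by $\bP_I^2\bP_J^2$ and restricting to the variety
therefore leaves one term,
\begin{equation}
\dot Z[L]\,(\bP_I\cdot\bP_J)\,j_I\,j_J=0 .
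\end{equation}
The last three factors are not identically zero, so $\dot Z[L]=0$. The $w_l$
with $l\in L$ are independent, since $r-1$ of these momenta are free and
$\bP_I$ can be varied. The spanning property gives $\dot Z^{(r)}=0$.

\emph{Step 4: single poles.} The third line of \eqref{kernel} is now absent.
Suppose $q=D-p-2\ge p$. Multiply by $\bP_I^2$ and restrict to the irreducible
variety $\bP_I^2=0$. Only the terms labelled by $I$ and $I^c$ can survive.

If $q>p$ we obtain $\dot\jmath_{I^c}j_I=0$, so $\dot\jmath_{I^c}=0$. If $q=p$
we obtain
\begin{equation}
\dot\jmath_{I^c}\,j_I+\dot\jmath_I\,j_{I^c}=0 .
\label{sym}
\end{equation}
First let the legs of $I^c$ be copies of those of $I$ with reversed momenta.
As $j$ and $\dot\jmath$ are even in the momenta, this gives
$\dot\jmath_Ij_I=0$, and hence $\dot\jmath_I=0$. Equation \eqref{sym} then
gives $\dot\jmath_{I^c}=0$ for arbitrary species in $I^c$. In both cases
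step~2 implies $\dot B^{(q)}=0$.

\emph{Step 5: terms without massless poles.} Only the first line of
\eqref{kernel} remains. For $D\ge4$,
\begin{align}
\beta_{12}\beta_{34}\mathcal K_D={}&-(H_{13}-H_{23}-H_{14}+H_{24})\notag\\
&\times(\bk_1\times\bk_2)\cdot(\bk_3\times\bk_4).
\end{align}
The last factor is not identically zero, even for $D=4$. Thus $H_{1l}-H_{2l}$
is the same for all $l\ge3$, a statement that holds trivially for $D=3$. By
\eqref{gauss2} these differences sum to $-H_{12}+H_{12}=0$, so each of them
vanishes.

Permuting the legs shows that all the $H_{il}$ are equal, and \eqref{gauss2}
then makes them zero. For $D\ge3$ the variables $w_1,\dots,w_D$ are
independent, so the spanning property gives $\dot h^{(D-2)}=0$.

What is left of $\mathcal K_D$ depends only on the $w_i$. Send
$w_1\to\infty$, so that $e_1\to0$. The only surviving term is
$\dot m_{A_1}[2,\dots,D]$, and hence $\dot m_A^{(D-1)}=0$ for every $A$. The
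kernel is now $\dot U[1,\dots,D]$, so $\dot U^{(D)}=0$.

By induction on $D$, the absence of a fifth force makes all the coefficients
\eqref{weights} constant, and by (A1) the Taylor series determine the
functions. If $p$ is finite this gives class S. If $p=\infty$ it gives
class D. We have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{Under (A1)--(A3), there is no fifth force at tree
level if and only if the theory is scale invariant or belongs to class D. In
any other theory, the lowest order in $\rho$ at which some body is charged
equals the smallest weight of a $\sigma$-dependent coefficient.}

\subsection{Examples}

The models of \cite{FHR,Bamber} have $N_{ij}=\delta_{ij}$ and quadratic $F$.
With $K=\frac12\phi^i\phi^i+6F$, equation \eqref{inv} gives
\begin{equation}
G_{ij}\xi^j=\frac{\Mp^2}{2F}\,\partial_iK .
\end{equation}
Since $\xi\propto\partial_\sigma$, the condition $B_a\theta^a=0$ makes $K$ a
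function of $\sigma$ alone. Hence $B_a=0$. These models lie in both classes,
and the complete decoupling found in \cite{FHR} reflects their membership of
class D.

For a contrasting case take two massive scalars and two species, with
$U=\frac12M^2\theta^a\theta^a$, $m_A=m+y\theta^A$ and
\begin{equation}
G=\dd\theta^a\dd\theta^a+\big[\dd\sigma+a(\sigma)(\theta^1\dd\theta^2-\theta^2\dd\theta^1)\big]^2 .
\end{equation}
For constant $a\ne0$ the theory is in class S but not in class D. For
$\dot a\ne0$ it is in neither, yet every spherical body is exactly neutral at
tree level. The reason is that $\sigma(r)$ can be integrated inwards so that
the square bracket vanishes, and the energy is then independent of
$\sigma_\infty$.

Other bodies are charged. Put
$\bb=\theta^1\nabla\theta^2-\theta^2\nabla\theta^1$, with longitudinal and
transverse parts $\bb_L$ and $\bb_T$. Equation \eqref{seq} gives
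$\nabla s=-a\bb_L$, and so
\begin{equation}
Q_4=a\dot a\int\dd^3x\;\bb_T^2 .
\end{equation}
The integral is non-zero whenever $\nabla\theta^1\times\nabla\theta^2\ne0$,
for example for two lumps of different species placed side by side. Tests with
elementary particles or spherical stars cannot establish that a theory has no
fifth force.

\section{The physical metric and loop corrections}
\label{sec:loop}

The path-integral measure requires a choice of physical metric
$\bar g=e^{2u(\phi)}g^E$ \cite{FHV,FKP,Bamber}. In dimensional regularisation
this amounts to using the scale $\mu e^{u}$ in the Einstein frame. Changing
$u$ alters the one-loop effective action by a local functional \cite{FHV}. By
a \emph{quantisation} I mean any choice of $u$ and of local counterterms for
which the curve of flat vacua persists.

In class S the argument for neutrality is the standard one \cite{SZ2,FHR}.
Take $u$ independent of $\sigma$ and use minimal subtraction. The Feynman
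rules then contain $\sigma$ only through its derivatives, and so do the
counterterms. The vacuum energy is set to zero by a $\sigma$-independent
constant. No diagram depends on $\sigma_\infty$, so \eqref{Qdef} vanishes at
every loop order.

It remains to examine class D. There the classical solution has
$\sigma=\sigma_\infty$, and its other fields do not depend on $\sigma_\infty$.
In the action for quadratic fluctuations, $s$ appears only as
$\frac12Z(\theta,\sigma_\infty)(\nabla s)^2$ and mixes with nothing. Apart
from local terms, the determinants of the graviton, ghosts, fermions and
massive scalars are independent of $\sigma_\infty$. In Euclidean signature the
one-loop charge is therefore
\begin{equation}
Q_{\rm loop}=\tfrac12\int\dd^3x\sqrt g\,\dot Z\,\big\langle(\nabla s)^2\big\rangle+Q_{\rm local}.
\label{Qloop}
\end{equation}
The term $Q_{\rm local}$ contains all dependence on $u$ and on the
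counterterms. It is a local functional evaluated on the classical solution,
that is, a sum of tree diagrams. At each order in $\rho$ its kernel is a
rational function of the momenta.

We need the expectation value to first order in $\rho$. The field $s$ is a
minimally coupled massless scalar in the metric $\hat g=Zg$. By covariance,
$\langle s^2\rangle$ at this order is a function of $\bk^2$ times the Ricci
scalar $\hat R(\bk)$.

This function can be found on a conformally flat metric. There the rescaled
field $\sqrt Z\,s$ has kinetic operator $-\partial^2-\hat R/6$, and the
massless bubble integral equals $-\ln(\bk^2/\mu^2)/16\pi^2$ plus a constant.
Up to local terms,
\begin{equation}
\langle s^2\rangle=-\frac{\hat R(\bk)}{96\pi^2}\ln\frac{\bk^2}{\mu^2}.
\end{equation}
Outside a point mass $\mathcal M$ this is $G_N\mathcal M/24\pi^2r^3$, the
known vacuum polarisation of a weakly gravitating star \cite{Satz}. The
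equation of motion for $s$ gives
$\langle(\nabla s)^2\rangle=\frac12\nabla^2\langle s^2\rangle$ at first order,
and so
\begin{equation}
\big\langle(\nabla s)^2\big\rangle=\frac{\hat R(\bk)}{192\pi^2}\,\bk^2\ln\frac{\bk^2}{\mu^2}.
\end{equation}
The linearised Einstein equations and $\hat R=R-3\nabla^2Z$ give
$\hat R=\sum_A\mathcal R_A(w)\rho_A(\bk)$, with
\begin{equation}
\mathcal R_A(w)=\frac{m_A}{\Mp^2}+3w\,Z^{(1)}\big(e_A(w)\big).
\end{equation}
Since $\mathcal R_A(0)>0$, none of these functions vanishes identically.
Gravity ensures that every species polarises the vacuum of $s$.

Now suppose that $\dot Z\ne0$, and let $r\ge1$ be the lowest degree with
$\dot Z^{(r)}\ne0$. At order $\rho^{r+1}$ the kernel of \eqref{Qloop} is
\begin{align}
\mathcal K_{\rm loop}={}&\frac1{384\pi^2}\sum_{i=1}^{r+1}
\dot Z\big[\{i\}^c\big]\,\mathcal R_{A_i}(w_i)\,w_i\ln\frac{w_i}{\mu^2}\notag\\
&+\text{rational}.
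\label{Kloop}
\end{align}
If there is no fifth force this must vanish identically.

For $r\ge2$ the $w_i$ are independent. Continuing \eqref{Kloop} once around
$w_1=0$ changes it by $2\pi i$ times the coefficient of $\ln w_1$, so this
coefficient vanishes. Hence $\dot Z[2,\dots,r+1]=0$.

For $r=1$ we have $w_1=w_2$. Taking $A_1=A_2=A$ makes the two logarithmic
terms equal, and the same argument gives $\dot Z^{(1)}(e_A(w))=0$ for every
$A$.

In both cases the spanning property gives $\dot Z^{(r)}=0$, a contradiction.
Thus $\dot Z=0$, and the theory is in class S. Together with Result~1 this
proves the main statement.

\medskip\noindent
\textbf{Result 2.} \emph{Under (A1)--(A3) the following are equivalent.}
\begin{enumerate}
\item[(a)] \emph{The theory is scale invariant.}
\item[(b)] \emph{For some quantisation, all bodies are neutral in every vacuum
of the arc, to all loop orders.}
\item[(c)] \emph{For some quantisation, all bodies are neutral in every vacuum
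of the arc, at tree level and at one loop.}
\end{enumerate}

As an illustration take one massive scalar and one species, with
$U=\frac12M^2\theta^2$, mass $m+y\theta$ and
\begin{equation}
G=\dd\theta^2+e^{\theta\sigma/f^2}\dd\sigma^2 .
\end{equation}
This theory has no fifth force at tree level. Consider a body made of two
lumps, of $N_1$ and $N_2$ particles, at a large separation $\ell$. The Fourier
transform of $\bk^2\ln\bk^2$ is $3/\pi\ell^5$, so the charge contains
\begin{equation}
Q_{\rm loop}\supset-\frac{y\,m\,N_1N_2}{64\pi^3f^2M^2\Mp^2\,\ell^5}.
\end{equation}
A rational function of $\bk^2$ cannot produce this dependence on $\ell$, so no
counterterm removes it. The resulting force \eqref{fifth} is quadratic in the
charge and is of order $\hbar^2$.

\section{Discussion}

I have shown that scale invariance is the only way for a theory satisfying
(A1)--(A3) to be exactly free of fifth forces. Classically there is one
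alternative, class D, and it does not survive the first quantum correction.
The proof also gives a test that can be applied in any frame: construct the
coordinates of section~\ref{sec:coords} and check whether anything depends on
$\sigma$.

The invariant content of the conclusion is a Killing vector of $G_{ij}$ that
preserves $U$ and all the $m_A$. Section~\ref{sec:coords} shows that any such
shift symmetry is a scale symmetry in a suitable frame, so the result does not
distinguish a dilaton from other Goldstone bosons. If field space is simply
connected, the Killing vector extends to all of it \cite{Nomizu}, and by
analyticity it continues to preserve $U$ and $m_A$.

Simple examples show why the main hypotheses are needed.
\begin{itemize}
\item Neutrality in a single vacuum is not enough. A reflection
$\sigma\to-\sigma$ enforces it at $\sigma=0$ without any continuous symmetry.
\item Without (A3), one could add a massive field $\zeta$ that is not coupled
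to matter and has an interaction $\lambda(\sigma)\zeta^4$. This breaks the
symmetry but contributes no charge through one loop.
\item With several massless scalars, a decoupled sigma model whose target has
no isometries also gives no charge through one loop.
\end{itemize}

The results are statements in perturbation theory, in both the sources and the
loop expansion, for bodies modelled as fixed static sources. They concern
exact neutrality. They do not conflict with screening mechanisms such as those
of \cite{BQ,BBQ,BvDS}, which make the charges of particular bodies small. The
charges that I have shown to be non-zero may be far too small to measure.
Result~2 also does not say that every quantisation of a scale-invariant action
is free of fifth forces, since a measure with $\dot u\ne0$ can itself break
the symmetry \cite{FHV}.

Two extensions seem worth pursuing. Invisible or additional massless fields
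still gravitate, so neutrality at all loop orders might force a symmetry even
in the last two examples above. It would also be useful to have a quantitative
version of Result~1, in which experimental limits on the charges of bodies of
different shapes and compositions bound the departure of field space from a
symmetric one.

\end{document}
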